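# A short proof of the Greene–Wellner bounds for the hypergeometric distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greene and Wellner proved hypergeometric analogues, with a finite-sampling correction, of the binomial tail bounds of León–Perron and of Talagrand. We derive both from one inequality for the truncated mean $E[X\mathbf 1_{\{X\ge x\}}]$ of the centred variable. Its proof uses a telescoping identity, the AM–GM inequality, and the fact that probabilities sum to one. It needs neither Stirling's formula nor an optimisation over the population proportion. It also removes hypotheses and gives explicit constants.

## 1. Known results and what is new

A population of size $N$ contains $D$ ones and $N-D$ zeros. Let $S$ be the number of ones in a sample of size $n$ drawn without replacement. Throughout, $1\le n<N$ and $1\le D<N$, and

$$
m=N-n,\quad p=\frac DN,\quad q=1-p,\quad s=\frac{nm}{N},\quad X=S-np,\quad Z=\frac{X}{\sqrt n}.
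$$

Thus $1/s=1/n+1/m$ and $s\ge 1/2$. We write $y_+=\max(y,0)$.

### Known results

Hoeffding [8] proved $P(Z\ge\lambda)\le e^{-2\lambda^2}$. Serfling [12] improved the exponent to $-2\lambda^2N/(m+1)$. Further refinements are due to Hush and Scovel [9] and to Bardenet and Maillard [2]. For the binomial distribution, Talagrand [14] and León and Perron [10] obtained bounds with the Gaussian prefactor $1/\lambda$.

Greene and Wellner [7] obtained this prefactor together with the exponent $-2\lambda^2N/m$ and a quartic term. To state their two main theorems, put

$$
\alpha=\frac{2N}{m},\qquad \beta=\frac14+\frac{n^3}{3m^3},
$$

$$
H(\lambda)=\alpha\lambda^2+\frac13\Big(1+\frac{n^3}{m^3}\Big)\frac{\lambda^4}{n},\qquad
h(\lambda)=\alpha\lambda^2+\beta\,\frac{\lambda^4}{n}\le H(\lambda).
$$

**Theorem A** ([7, Theorem 1]). *Let $N>4$ and $2\le n<D\le N/2$. For $0<\lambda<\sqrt n/2$,*

$$
P(Z\ge\lambda)\le\frac{1}{\sqrt{8\pi}\,\lambda}
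\sqrt{\frac mN\cdot\frac{\sqrt n+2\lambda}{\sqrt n-2\lambda}\cdot\frac{m+2\sqrt n\,\lambda}{m-2\sqrt n\,\lambda}}\;\,e^{-H(\lambda)}.
$$

**Theorem B** ([7, Theorem 2]). *Let $n<D$, $\mu_0\le p\le1-\mu_0$ and $\psi_0\le n/N\le1-\psi_0$, where $\mu_0,\psi_0>0$. There are constants $K_1,K_2$, depending only on $\mu_0$ and $\psi_0$, such that:*

(i) $P(Z=\lambda)\le \dfrac{K_1}{\sqrt n}\,e^{-h(\lambda)}$ *for $\lambda>0$;*

(ii) $P(Z\ge t)\le \dfrac{K_2}{\lambda}\,e^{-h(\lambda)+(2\alpha+4\beta)\lambda(\lambda-t)}$ *for $0<t<\lambda\le\sqrt n$;*

(iii) $P(Z\ge\lambda)\le \dfrac{K_2}{\lambda}\,e^{-h(\lambda)}$ *for $\lambda>0$.*

The condition $\lambda\le\sqrt n$ in (ii) is assumed in the proof in [7] but omitted from the statement there. Without an upper limit on $\lambda$, part (ii) is false: its right side tends to $0$ as $\lambda\to\infty$ with $t$ fixed.

The simplest proofs I know are those in [7]. (Greene's dissertation [6] continues this work; I have seen only its abstract.) The proof of Theorem A in [7] has four ingredients:

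- Robbins' form of Stirling's formula, applied to nine factorials;
- a fourth-order lower bound for a sum of two relative entropies;
- an inductive bound on the ratio of a tail probability to a point probability;
- a maximisation of the resulting prefactor over $p$, which takes several pages.

Theorem B requires a further analysis in three cases, followed by a summation of the point probabilities.

### What is new

Let $L=\mathbb Z-np$ be the lattice on which $X$ takes its values, and let $L_+=L\cap(0,\infty)$. Define

$$
M(x)=E\big[X\,\mathbf 1_{\{X\ge x\}}\big],\qquad
W(x)=\exp\Big(-\frac{2x(x-1)}{s}-\frac{(x-1)_+^4}{3s^3}\Big).
$$

**Theorem 1.** *For every $x\in L_+$,*

$$
M(x)\le\sqrt{\frac{s}{8\pi}}\;W(x).\tag{1}
$$

*Consequently, for every real $x>0$,*

$$
P(X\ge x)\le\frac{\sqrt s}{x}\cdot\frac{W(x)}{\sqrt{8\pi}},\qquad
P(X=x)\le\frac{1}{pq\sqrt s}\cdot\frac{W(x)}{\sqrt{8\pi}}.\tag{2}
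$$

Section 2 proves Theorem 1 from scratch. Section 3 deduces Theorems A and B in the following stronger forms.

- Theorem A holds for all $n,D,N$ and all real $\lambda$ with $0<2\sqrt n\,\lambda<\min(n,m)$. (The argument written in [7] takes $np+\sqrt n\,\lambda$ to be an integer.)
- Theorem B holds without the condition $n<D$, with $K_1=6/\big(\mu_0(1-\mu_0)\sqrt{\psi_0}\big)$ and the absolute constant $K_2=8$. Parts (ii) and (iii) need no assumption on $p$ or $n/N$.

The simplification comes from estimating $M$ instead of the point probabilities. The ratio $M(x+1)/M(x)$ is exactly the inverse odds ratio of a $2\times2$ table, and one use of AM–GM bounds it uniformly in $p$. The constant $1/\sqrt{8\pi}$ then comes from the total mass being one.

The identity in Step 1 below is classical. It goes back to de Moivre for the binomial distribution (see [5]), and Ramasubban [11] gave the corresponding formula for the hypergeometric mean deviation. Ai, Kuželka and Pelekis [1] combine that formula with Stirling's formula to prove lower bounds. Comparing a truncated mean with a Gaussian function is a known device for continuous laws with a controlled Stein kernel; see Saumard [13].

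## 2. Proof of Theorem 1

We use two elementary inequalities:

$$
\tfrac12\log\frac{1+w}{1-w}\ge w+\frac{w^3}{3}\qquad(0\le w<1),\tag{3}
$$

$$
x^4-(x-1)_+^4\le4x^3\qquad(x\ge0).\tag{4}
$$

The first follows from the power series, and the second from the mean value theorem.

**Step 1: a formula for $M$.** For $x\in L$ put $f(x)=P(X=x)$ and consider the integers

$$
a=np+x,\qquad b=nq-x,\qquad c=mp-x,\qquad d=mq+x.
$$

When $X=x$, they count the ones and zeros inside and outside the sample. They satisfy $ad-bc=Nx$. With the convention $1/j!=0$ for $j<0$, we have $f(x)=C/(a!\,b!\,c!\,d!)$, where $C$ does not depend on $x$.

Increasing $x$ by one raises $a,d$ by one and lowers $b,c$ by one. So the function $F(x)=ad\,f(x)/N$ satisfies $F(x+1)=bc\,f(x)/N$, and hence $F(x)-F(x+1)=xf(x)$. Since $F$ vanishes for large $x$, summing gives $F=M$. That is,

$$
M(x)=\frac{ad}{N}\,f(x),\qquad M(x+1)=\frac{bc}{N}\,f(x)\qquad(x\in L).\tag{5}
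$$

**Step 2: $M/W$ is nonincreasing on $L_+$.** Let $x\in L_+$ and $w=x/s$. If $f(x)=0$, then $M(x)=M(x+1)=0$ by (5), so suppose $f(x)>0$.

Then $b,c\ge0$ and $b/n+c/m=1-w$. In particular $w\le1$, which shows that

$$
X\le s\quad\text{always.}\tag{6}
$$

By AM–GM, $bc\le nm(1-w)^2/4$. Also $ad=bc+nmw$. Therefore (5) and (3) give

$$
\frac{M(x+1)}{M(x)}=\frac{bc}{bc+nmw}\le\Big(\frac{1-w}{1+w}\Big)^2\le e^{-4w-4w^3/3}\le\frac{W(x+1)}{W(x)}.
$$

The middle inequality is trivial when $w=1$, and the last one is (4). This proves the claim.

Let $\theta\in(0,1]$ be the least point of $L_+$, and put

$$
G(x)=e^{-2x(x-1)/s},\qquad R=\frac{M(\theta)}{G(\theta)}=\frac{E X_+}{G(\theta)}.
$$

Since $W(\theta)=G(\theta)$, we have shown that

$$
M(x)\le R\,W(x)\le R\,G(x)\quad\text{on }L_+,\ \text{ with equality at }x=\theta.\tag{7}
$$

**Step 3: $R\le\sqrt{s/(8\pi)}$.** Summation by parts gives

$$
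P(X>0)=\sum_{x\in L_+}\frac{M(x)-M(x+1)}{x}=\frac{M(\theta)}{\theta}-\sum_{x\in L_+}\frac{M(x+1)}{x(x+1)}.
$$

By (7), replacing $M$ with $RG$ can only decrease the last expression. Undoing the summation by parts, we get

$$
P(X>0)\ge R\sum_{x\in L_+}\frac{G(x)-G(x+1)}{x}.
$$

Each term dominates a piece of the Gaussian integral:

$$
\frac{G(x)-G(x+1)}{x}=\frac4s\int_{-1/2}^{1/2}e^{-2(x^2+2xy)/s}\,dy\ \ge\ \frac4s\int_{-1/2}^{1/2}e^{-2(x+y)^2/s}\,dy=:\gamma(x).
$$

Hence $P(X>0)\ge R\sum_{x\in L,\,x>0}\gamma(x)$.

Apply this to $-X$, the centred hypergeometric variable with $N-D$ in place of $D$. Its constant $R$ is the same. Indeed $E(-X)_+=EX_+$, and the least positive point of $-L$ is $1-\theta$ (or $1$, if $\theta=1$), where $G$ takes the value $G(\theta)$. As $\gamma$ is even, we obtain $P(X<0)\ge R\sum_{x\in L,\,x<0}\gamma(x)$.

Finally, if $0\in L$, then $R=M(1)=M(0)$, and (5) gives $P(X=0)=R/(spq)\ge4R/s\ge R\gamma(0)$.

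Adding these bounds,

$$
1\ \ge\ R\sum_{x\in L}\gamma(x)=\frac{4R}{s}\int_{-\infty}^{\infty}e^{-2y^2/s}\,dy=R\sqrt{\frac{8\pi}{s}}.
$$

Together with (7), this proves (1).

**Step 4: the probability bounds.** Let $x\in L_+$. Clearly $P(X\ge x)\le M(x)/x$. Since $ad\ge nmpq$, (5) gives $f(x)\le M(x)/(spq)$. So (2) holds on $L_+$.

For $x>0$ outside $L$, the second bound in (2) is trivial. The first follows by rounding $x$ up to the next point of $L$, provided $W(x)/x$ is decreasing. It is, because $W/G$ is nonincreasing and

$$
\frac{d}{dx}\log\frac{G(x)}{x}=\frac{2x(1-2x)-s}{sx}\le\frac{1/4-s}{sx}<0.\qquad\blacksquare
$$

## 3. Proofs of Theorems A and B

For $\lambda>0$ put $x=\lambda\sqrt n$, $u=x/n$ and $v=x/m$. Then

$$
u+v=\frac xs,\qquad \frac{\sqrt s}{x}=\frac1\lambda\sqrt{\frac mN},\qquad
H(\lambda)=\frac{2x^2}{s}+\frac{x^4}{3}\Big(\frac1{n^3}+\frac1{m^3}\Big).
$$

Using first $s^{-3}\ge n^{-3}+m^{-3}$ and then (4), we get

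$$
W(x)\le e^{2u+4u^3/3}\;e^{2v+4v^3/3}\;e^{-H(\lambda)}.\tag{8}
$$

**Proof of Theorem A.** Assume only that $2x<\min(n,m)$, that is, $u,v<1/2$. This holds under the hypotheses of Theorem A, since there $n<m$ and $\lambda<\sqrt n/2$. By (8), and (3) with $w=2u$ and $w=2v$,

$$
W(x)\le\sqrt{\frac{1+2u}{1-2u}\cdot\frac{1+2v}{1-2v}}\;e^{-H(\lambda)}.
$$

Substituting this into the first bound of (2) gives exactly Theorem A. $\blacksquare$

**Proof of Theorem B.** If $x\le s$, then $u+v\le1$, and (8) gives $W(x)\le e^{10/3}e^{-H(\lambda)}$. Since $e^{10/3}/\sqrt{8\pi}<6$, (2) yields

$$
P(Z\ge\lambda)\le\frac{6\sqrt s}{x}\,e^{-H(\lambda)}\le\frac6\lambda\,e^{-H(\lambda)},\qquad
P(Z=\lambda)\le\frac{6}{pq\sqrt s}\,e^{-H(\lambda)}.\tag{9}
$$

If $x>s$, both probabilities vanish by (6), so (9) holds for all $\lambda>0$. As $H\ge h$, this proves (iii). It also proves (i) with the stated $K_1$, because $pq\ge\mu_0(1-\mu_0)$ and $s\ge n\psi_0$.

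For (ii), put $T=P(Z\ge t)$, $y=t\sqrt n$ and $\delta=\lambda-t$. By (6) we may assume $y\le s$. We claim that $T\le11e^{-H(t)}$. If $y^2\ge s$, this follows from (9). If $y^2<s$, then

$$
H(t)\le\frac{2y^2}{s}+\frac13\cdot\frac{y^2}{s}\cdot\frac{y^2}{s^2}\le\frac73<\log11,
$$

and the claim follows from $T\le1$.

Combining the claim with (9),

$$
\lambda T=tT+\delta T\le(6+11\delta)\,e^{-h(t)}\le(8+16\delta^2)\,e^{-h(t)}\le8\,e^{2\delta^2-h(t)}.
$$

Since $\alpha\ge2$ and $\lambda^2\le n$,

$$
h(\lambda)-h(t)\le\alpha(2\lambda\delta-\delta^2)+\frac{4\beta\lambda^3\delta}{n}\le(2\alpha+4\beta)\lambda\delta-2\delta^2.
$$

The last two displays give (ii) with $K_2=8$. $\blacksquare$

## 4. A supplement: the Bennett-type bound

Greene and Wellner also prove a third exponential bound [7, Theorem 3]. With $V=\operatorname{Var}X=npq\,m/(N-1)$, it reads

$$
P(X>x)\le\exp\big(x-(V+x)\log(1+x/V)\big),\qquad x>0.\tag{10}
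$$

They assume $n\le\min(D,N-D)$. Their proof combines Bennett's inequality [3] with the theorem of Vatutin and Mikhailov [15] that $S$ is distributed as a sum of independent Bernoulli variables. Identity (5) gives (10) directly, for all parameters, through a differential inequality of the kind used by Chatterjee [4].

Put $\tau(x)=bc/N$. Summation by parts and (5) give, for any function $g$,

$$
E[Xg(X)]=E\big[\tau(X)\,\big(g(X+1)-g(X)\big)\big].
$$

Taking $g(x)=x$ shows that $E\tau(X)=V$. Now take $g(x)=e^{rx}$ with $r\ge0$, and let $\varphi(r)=Ee^{rX}$. On the support of $X$, $\tau$ is nonincreasing and $g$ is nondecreasing, so $\tau(X)$ and $g(X)$ have nonpositive covariance. Hence

$$
\varphi'(r)=(e^r-1)\,E\big[\tau(X)e^{rX}\big]\le(e^r-1)\,V\varphi(r).
$$

Integrating gives $\log\varphi(r)\le V(e^r-1-r)$. Markov's inequality with $e^r=1+x/V$ gives (10). $\blacksquare$
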